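\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Common roots of the Faber polynomials of the $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n \in \Z[X]$ be the $n$th Faber polynomial of the modular $j$-function. We prove that $J_m$ and $J_n$ are coprime for all $m \neq n$, apart from at most finitely many pairs, which are effectively bounded. We also prove that every irreducible factor of $J_n$ has degree $\gg n^{1/6}(\log n)^{-2/3}$. Both results hold for all monic integer polynomials of degree $n$ which are within $e^{2n}$ of $J_n$ on $[0,1728]$. As an application, for fixed $m$ the number of irreducible factors of $J_{mp}$ is bounded independently of the prime $p$.
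\end{abstract}

\maketitle

\section{Introduction}

Write $q = e^{2\pi i\tau}$, and let $j(\tau) = q^{-1} + 744 + 196884q + \cdots$ be the modular invariant. For each $n \geq 1$, there is a unique polynomial $J_n$ such that
\[ J_n(j(\tau)) = q^{-n} + O(q). \]
It is monic of degree $n$ with integer coefficients, and is called the $n$th Faber polynomial of $j$. For example, $J_1 = X - 744$ and $J_2 = X^2 - 1488X + 159768$.

Asai, Kaneko, and Ninomiya \cite{AKN} proved that the roots of $J_n$ are simple and lie in the interval $(0,1728)$. Ono \cite[Chapter~4]{Ono} asked whether the $J_n$ are irreducible over $\Q$, and Guerzhoy \cite{Guerzhoy} obtained a positive answer for an infinite family of indices. Irreducibility would imply that no two of the $J_n$ have a root in common. We are not aware of a proof of even this weaker statement. Jermann \cite{Jermann} showed that the roots of $J_n$ and $J_{n+1}$ interlace, which deals with consecutive indices. For $m > n \geq 2$, there is a root of $J_m$ between any two roots of $J_n$ \cite{Stieltjes}, but this does not exclude coincidences.

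In this article, we solve the common root problem outside an effectively bounded set of pairs $(m,n)$. Our method applies to a larger class of polynomials.

\begin{definition}
For $n \geq 1$, let $\PP_n$ be the set of monic $F \in \Z[X]$ of degree $n$ such that $\lvert F(t) - J_n(t)\rvert \leq e^{2n}$ for all $t \in [0,1728]$.
\end{definition}

Besides $J_n$, this set contains $J_n - s$ for every integer $s$ with $\lvert s\rvert \leq e^{2n}$. For $n \geq 30$, it also contains the sum of the roots in $Y$ of the modular polynomial $\Phi_n(X,Y)$; see Remark~\ref{rem:trace}.

\begin{thm}\label{thm:coprime}
There is an effectively computable constant $N \geq 30$ with the following property. Let $m \neq n$ be positive integers with $\max\{m,n\} \geq N$. If $F \in \PP_n$ and $G \in \PP_m$, then $F$ and $G$ have no common root. In particular, $J_m$ and $J_n$ are coprime.
\end{thm}

\begin{thm}\label{thm:degree}
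There is an effectively computable constant $c > 0$ such that, for all $n \geq 2$, every irreducible factor over $\Q$ of every $F \in \PP_n$ has degree at least
\[ c\, n^{1/6}(\log n)^{-2/3}. \]
\end{thm}

Unless one index is exponentially larger than the other, the proof of Theorem~\ref{thm:coprime} is elementary and explicit.

\begin{thm}\label{thm:explicit}
Suppose that $n \geq 30$ and $n < m \leq e^{n/6}$. If $F \in \PP_n$ and $G \in \PP_m$, then $F$ and $G$ have no common root.
\end{thm}

With the usual notation for modular forms, the $J_n$ have the generating function \cite{AKN}
\begin{equation}\label{eq:gen}
\frac{E_4(\tau)^2E_6(\tau)}{\Delta(\tau)\,(j(\tau) - \alpha)} = 1 + \sum_{n \geq 1} J_n(\alpha)\,q^n.
\end{equation}
Theorem~\ref{thm:coprime} therefore gives a non-vanishing result for these meromorphic forms of weight $2$, which is uniform in the position of the pole.

\begin{cor}
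Let $\alpha \in \C$. If the coefficient of $q^n$ in \eqref{eq:gen} vanishes for some $n \geq N$, then all the other coefficients are non-zero.
\end{cor}

Theorem~\ref{thm:coprime} also leads to a much better degree bound when the index has a very large prime factor.

\begin{thm}\label{thm:largeprime}
Let $m \geq 1$, and let $p$ be a prime with $mp \geq N$. Then every irreducible factor of $J_{mp}$ has degree at least $e^{-16m}p$. In particular, $J_{mp}$ has at most $me^{16m}$ irreducible factors.
\end{thm}

These results fall short of answering Ono's question: we do not prove that $J_n$ is irreducible. We have not computed $N$, and the pairs with $\max\{m,n\} < N$ which are not covered by Theorem~\ref{thm:explicit} remain untreated.

The proofs draw on three earlier ideas. We estimate $J_n$ as a sum over a Hecke orbit, as in \cite{AKN}, keeping enough terms to determine the exact order of the displacement of each root from a quadratic point. We replace a root by a well-placed Galois conjugate, a device used for singular moduli in \cite{Andre, BMZ} and for zeros of modular forms in \cite{Kohnen}. Finally, following Andr\'e \cite{Andre}, we use a transcendence measure for elliptic periods to keep an algebraic value of $j$ away from quadratic points.

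Section~\ref{sec:background} collects the facts that we need. In Section~\ref{sec:roots}, we locate the roots of the polynomials in $\PP_n$. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:explicit} and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}. Theorems~\ref{thm:coprime} and \ref{thm:largeprime} are then deduced in Section~\ref{sec:end}.

\section{Background}\label{sec:background}

\subsection{The $j$-function on the unit circle}

Let
\[ A = \{\tau = x + iy : 0 \leq x \leq 1/2,\ y = \sqrt{1 - x^2}\}. \]
The letters $x, y$ will always denote the real and imaginary parts of a point $\tau \in A$. Note that $y \geq \sqrt{3}/2$. The function $j$ maps $A$ bijectively onto $[0,1728]$, and it vanishes at $\rho = e^{\pi i/3}$.

The Fourier coefficients of $j$ are positive, and the series $j - q^{-1}$ takes a value less than $2079$ at $q = e^{-\pi\sqrt{3}}$; see the proof of \cite[Lemma~1]{BMZ}. Hence,
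\begin{equation}\label{eq:tail}
\lvert j(z) - 744 - e^{-2\pi i z}\rvert \leq 1335 \quad \mbox{whenever } \im z \geq \sqrt{3}/2.
\end{equation}

\begin{lem}\label{lem:corner}
If $\tau \in A$ and $j(\tau) \geq 1$, then $x < 0.483$.
\end{lem}

\begin{proof}
Suppose that $x \geq 0.483$. Then $y < 0.876$ and $\lvert\tau - \rho\rvert < 0.02$. For $\im z \geq \sqrt{3}/2$, we have that
\[ \lvert E_4'(z)\rvert \leq 480\pi\sum_{k \geq 1} k\,\sigma_3(k)\,e^{-\pi\sqrt{3}k} < 7.1. \]
Since $E_4(\rho) = 0$, it follows that $\lvert E_4(\tau)\rvert < 0.142$. Further, $0.00406 < \lvert q\rvert < 0.00434$, and so
\[ \lvert\Delta(\tau)\rvert = \lvert q\rvert\prod_{k \geq 1}\lvert 1 - q^k\rvert^{24} \geq \lvert q\rvert\Big(1 - \frac{24\lvert q\rvert}{1 - \lvert q\rvert}\Big) > 0.0036. \]
Thus $\lvert j(\tau)\rvert = \lvert E_4(\tau)^3/\Delta(\tau)\rvert < 0.8$.
\end{proof}

\subsection{Hecke sums}

Let $\Gamma = \mathrm{SL}_2(\Z)$, and let $\mathcal{M}_n$ be the set of integer $2 \times 2$ matrices of determinant $n$. The cosets in $\Gamma\backslash\mathcal{M}_n$ correspond bijectively, via the lattice spanned by the rows, to the sublattices of $\Z^2$ of index $n$. There are $\sigma_1(n) \leq n^2$ of them. One has \cite{AKN} that
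\begin{equation}\label{eq:hecke}
J_n(j(\tau)) = \sum_{M \in \Gamma\backslash\mathcal{M}_n}\big(j(M\tau) - 744\big).
\end{equation}
If $\tau \in A$ and $M \in \mathcal{M}_n$ has bottom row $(c,d)$, then
\begin{equation}\label{eq:im}
\im M\tau = \frac{ny}{Q(c,d)}, \qquad \mbox{where } Q(c,d) = c^2 + 2xcd + d^2 \geq c^2 - \lvert cd\rvert + d^2.
\end{equation}
In each coset, we may choose $M$ so that $M\tau$ lies in the standard fundamental domain. Since $Q(c,d) \geq 1$, it follows from \eqref{eq:tail} that
\begin{equation}\label{eq:sup}
\lvert J_n(t)\rvert \leq n^2(e^{2\pi n} + 1335) \leq e^{8n} \quad \mbox{for all } n \geq 1 \mbox{ and } t \in [0,1728].
\end{equation}

\begin{remark}\label{rem:trace}
Let $S_n(X)$ be the sum of the roots in $Y$ of $\Phi_n(X,Y)$, and let $\psi(n) \leq n^2$ be their number. Sorting the matrices in \eqref{eq:hecke} by their content and applying M\"obius inversion gives
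\[ S_n = \sum_{d^2 \mid n}\mu(d)\,J_{n/d^2} + 744\,\psi(n). \]
For $n \geq 30$, the first inequality in \eqref{eq:sup} yields $\lvert S_n - J_n\rvert \leq n^3e^{\pi n/2} \leq e^{2n}$ on $[0,1728]$. So $S_n \in \PP_n$.
\end{remark}

\subsection{Linear forms in two periods}

Write $h(\cdot)$ for the absolute logarithmic Weil height. The following is the special case of David's theorem in which there are two elliptic logarithms, both of them periods, and his parameter $E$ is equal to $e$.

\begin{thm}[{\cite[Th\'eor\`eme~2.1]{David}}]\label{thm:david}
There is an effectively computable absolute constant $C_0$ with the following property. Let $K \subset \C$ be a number field of degree $D$, and let $\beta \in K$. Let $\mathcal{E} \colon Y^2 = 4X^3 - g_2X - g_3$ be an elliptic curve with $g_2, g_3 \in K$, and put
\[ H = \max\{1,\ h(1 : g_2 : g_3),\ h(j(\mathcal{E}))\}. \]
Let $\omega_1, \omega_2$ be a basis of its period lattice such that $\tau = \omega_2/\omega_1$ lies in the standard fundamental domain. Let $V, B$ be real numbers with
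\[ \log V \geq \max\Big\{H,\ \frac{3\pi\lvert\tau\rvert^2}{D\im\tau}\Big\}, \qquad \log B \geq \max\{eH,\ h(\beta),\ \log V\}. \]
If $\omega_2 \neq \beta\omega_1$, then
\[ \log\lvert\omega_2 - \beta\omega_1\rvert \geq -C_0D^6\big(\log B + \log(eD)\big)\big(\log\log B + H + \log(eD)\big)^3(\log V)^2. \]
\end{thm}

\section{The roots of the polynomials in $\PP_n$}\label{sec:roots}

For $\tau \in A$, define
\[ a = \pi y\,\frac{1 - 2x}{1 - x}, \qquad b = \pi y\,\frac{1 + 2x}{1 + x}, \qquad u_n = e^{-an} + e^{-bn}. \]
The numbers $a$ and $b$ depend on $\tau$ but not on $n$, and they satisfy $0 \leq a \leq \pi y \leq b$. Also, $a$ is a decreasing function of $x$. Evaluating at $x = 0.483$, we find that
\begin{equation}\label{eq:a}
a \geq 0.18 \quad \mbox{if } x \leq 0.483.
\end{equation}

\subsection{An expansion on the arc}

\begin{prop}\label{prop:expansion}
Let $n \geq 30$, $F \in \PP_n$, and $\tau \in A$. Then
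\[ e^{-2\pi ny}F(j(\tau)) = 2\cos(2\pi nx) + (-1)^nu_n(1 + \epsilon) \]
for some real number $\epsilon$ with $\lvert\epsilon\rvert \leq 10^{-8}$.
\end{prop}

\begin{proof}
A sublattice of $\Z^2$ of index $n$ which contains a primitive vector $(c,d)$ is equal to $n\Z^2 + \Z(c,d)$. Therefore, the matrices in $\mathcal{M}_n$ with bottom row $\pm(c,d)$ all lie in one coset. The four vectors
\[ (0,1), \quad (1,0), \quad (1,-1), \quad (1,1) \]
give four distinct cosets, because $n \geq 3$. These cosets have representatives sending $\tau$ to $n\tau$, $-n/\tau$, $-n/(\tau - 1)$, and $-n/(\tau + 1)$ respectively. Since $\lvert\tau\rvert = 1$, these four points are
\[ n(x + iy), \qquad n(-x + iy), \qquad n\Big(\frac{1}{2} + \frac{iy}{2 - 2x}\Big), \qquad n\Big(-\frac{1}{2} + \frac{iy}{2 + 2x}\Big). \]
Each has imaginary part at least $ny/3 > \sqrt{3}/2$, and so \eqref{eq:tail} applies to it. The four values of $e^{-2\pi iz}$ add up to
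\[ e^{2\pi ny}\big(2\cos(2\pi nx) + (-1)^nu_n\big). \]

Every non-zero $(c,d) \in \Z^2$ other than these four vectors and their negatives satisfies $c^2 - \lvert cd\rvert + d^2 \geq 3$. In each remaining coset, choose $M$ with $M\tau$ in the fundamental domain. Then $\im M\tau \leq ny/3$ by \eqref{eq:im}, and hence $\lvert j(M\tau) - 744\rvert \leq e^{2\pi ny/3} + 1335$. By \eqref{eq:hecke} and the definition of $\PP_n$, we obtain that
\[ F(j(\tau)) = e^{2\pi ny}\big(2\cos(2\pi nx) + (-1)^nu_n\big) + R, \]
where $R$ is real and
\[ \lvert R\rvert \leq n^2(e^{2\pi ny/3} + 1335) + e^{2n}. \]
Now $e^{2\pi ny}u_n \geq e^{\pi ny}$, since $a \leq \pi y$. Also, $\pi y > 2.72$. Thus, for $n \geq 30$,
\[ \frac{\lvert R\rvert}{e^{2\pi ny}u_n} \leq n^2e^{-0.9n} + 1335\,n^2e^{-2.72n} + e^{-0.72n} \leq 10^{-8}. \qedhere \]
\end{proof}

\subsection{The choice of a conjugate}

For $F = J_n$, the first assertion of the next lemma is the theorem of \cite{AKN}.

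\begin{lem}\label{lem:conjugate}
Let $n \geq 30$ and $F \in \PP_n$. Then all the roots of $F$ lie in $(0,1728)$. Every root of $F$ has a conjugate over $\Q$ of the form $j(\tau)$, where $\tau \in A$, $j(\tau) \geq 1$, and $0 < x < 0.483$.
\end{lem}

\begin{proof}
We have that $u_n \leq 1 + e^{-2.72n}$ throughout $A$. By Proposition~\ref{prop:expansion}, $F(j(\tau))$ therefore has sign $(-1)^k$ at $x = k/2n$ for $k = 0, \ldots, n$. This produces $n$ distinct roots of $F$ in $(0,1728)$, and there are no others.

A root of $F$ is thus a totally positive algebraic integer. The product of its conjugates is a positive integer, so one of the conjugates lies in $[1,1728)$. Now apply Lemma~\ref{lem:corner}.
\end{proof}

Near $\rho$, three terms of \eqref{eq:hecke} have almost the same size. Lemma~\ref{lem:conjugate} allows us to avoid that region and work where just two terms dominate. There, we can locate a root very precisely.

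\begin{prop}\label{prop:location}
Let $n \geq 30$ and $F \in \PP_n$. Suppose that $\tau \in A$ satisfies $x < 0.483$ and $F(j(\tau)) = 0$. Then there is an odd integer $k$ with $0 < k < 2n$ such that
\[ 0.999\,\frac{u_n}{4\pi n} \leq \Big\lvert x - \frac{k}{4n}\Big\rvert \leq 1.001\,\frac{u_n}{4\pi n}. \]
\end{prop}

\begin{proof}
Choose an odd integer $k$ such that $\xi = \lvert x - k/4n\rvert$ is at most $1/4n$. Then $0 \leq 2\pi n\xi \leq \pi/2$ and $\lvert\cos(2\pi nx)\rvert = \sin(2\pi n\xi)$. Proposition~\ref{prop:expansion} gives that
\[ 2\pi n\xi = \arcsin s, \qquad \mbox{where } s = \tfrac{1}{2}u_n(1 + \epsilon). \]
By \eqref{eq:a}, we have that $u_n \leq 2e^{-0.18n}$, and so $0 < s < 0.005$. The stated bounds follow from $s \leq \arcsin s \leq s(1 + s^2)$. They show that $\xi < 1/(1000n)$. Since $0 \leq x < 0.483$ and $k$ is odd, this forces $0 < k < 2n$.
\end{proof}

\section{The proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

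Let $m > n \geq 30$, and suppose that $F \in \PP_n$ and $G \in \PP_m$ have a common root. We will show that $m > e^{n/6}$.

Every conjugate of a common root is again a common root. By Lemma~\ref{lem:conjugate}, there is thus some $\tau \in A$ with $x < 0.483$ and $F(j(\tau)) = G(j(\tau)) = 0$. Apply Proposition~\ref{prop:location} to $F$ and to $G$ at this point. We obtain integers $k$ and $l$, together with two-sided bounds for
\[ \xi_n = \Big\lvert x - \frac{k}{4n}\Big\rvert \quad \mbox{and} \quad \xi_m = \Big\lvert x - \frac{l}{4m}\Big\rvert. \]
Since $b \geq a \geq 0.18$ and $m \geq n + 1$, we have that $u_m \leq e^{-0.18}u_n < 0.84\,u_n$. Therefore,
\[ \xi_m \leq 1.001\,\frac{u_m}{4\pi m} < 0.999\,\frac{u_n}{4\pi n} \leq \xi_n. \]
In particular, $k/4n \neq l/4m$. Consequently,
\[ \frac{1}{4mn} \leq \Big\lvert\frac{k}{4n} - \frac{l}{4m}\Big\rvert \leq \xi_n + \xi_m < 2\xi_n \leq \frac{4.004\,e^{-0.18n}}{4\pi n}. \]
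Hence $m > 0.78\,e^{0.18n}$, and this exceeds $e^{n/6}$ for all $n \geq 30$. Theorem~\ref{thm:explicit} follows.

\section{The proof of Theorem~\ref{thm:degree}}\label{sec:degree}

By decreasing $c$ if necessary, we may assume that $n \geq 30$. Let $F \in \PP_n$ have an irreducible factor of degree $d$. By Lemma~\ref{lem:conjugate}, this factor has a root $\alpha = j(\tau) \in [1,1728)$, where $\tau \in A$ and $0 < x < 0.483$.

\subsection{A quadratic approximation to $\tau$}

Take $k$ as in Proposition~\ref{prop:location}, and let $\beta$ be the point of $A$ with real part $k/4n$. Then $\beta$ is a non-real root of $2nX^2 - kX + 2n$. Both roots of this polynomial have absolute value $1$, and so $h(\beta) \leq \frac{1}{2}\log(2n)$.

The lower bound in Proposition~\ref{prop:location} shows that $\tau \neq \beta$. The derivative of $x \mapsto x + i\sqrt{1 - x^2}$ has absolute value less than $2$ on $[0,1/2]$. So the upper bound in Proposition~\ref{prop:location}, together with \eqref{eq:a}, gives that
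\begin{equation}\label{eq:close}
0 < \lvert\tau - \beta\rvert \leq e^{-0.18n}.
\end{equation}

\subsection{An elliptic curve of bounded height}

Put $g = 27\alpha/(\alpha - 1728)$. The elliptic curve
\[ \mathcal{E} \colon Y^2 = 4X^3 - gX - g \]
has $j$-invariant $1728g/(g - 27) = \alpha$. Its period lattice therefore has a basis $\omega_1, \omega_2$ with $\omega_2/\omega_1 = \tau$.

The number $\alpha$ is an algebraic integer with all its conjugates in $(0,1728)$. Hence $h(\alpha) \leq \log 1728$ and
\[ h(1 : g : g) = h(\alpha - 1728 : 27\alpha) \leq \log(27 \cdot 1728) < 11. \]

Next, we bound $\omega_1$. Since $1 \leq \alpha < 1728$, we have that $\lvert g\rvert \geq 1/64$ and $\lvert g - 27\rvert \geq 27$. The formula for the discriminant of $\mathcal{E}$ and the bound $\lvert\Delta(\tau)\rvert < 1$ then give
\[ \frac{27}{4096} \leq \lvert g^3 - 27g^2\rvert = \Big\lvert\frac{2\pi}{\omega_1}\Big\rvert^{12}\lvert\Delta(\tau)\rvert < \Big\lvert\frac{2\pi}{\omega_1}\Big\rvert^{12}. \]
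So $\lvert\omega_1\rvert < 10$. By \eqref{eq:close}, we have that $\omega_2 \neq \beta\omega_1$ and, as $n \geq 30$,
\begin{equation}\label{eq:upper}
\log\lvert\omega_2 - \beta\omega_1\rvert \leq \log 10 - 0.18n \leq -0.1n.
\end{equation}

\subsection{Comparing the bounds}

We apply Theorem~\ref{thm:david} with $K = \Q(\alpha,\beta)$, whose degree satisfies $2 \leq D \leq 2d \leq 2n$. We have that $H < 11$ and $3\pi\lvert\tau\rvert^2/(D\im\tau) < 6$. So we may take $\log V = 11$ and $\log B = 30 + \log n$. This gives
\[ \log\lvert\omega_2 - \beta\omega_1\rvert \geq -C_1d^6(\log n)^4 \]
for an effectively computable absolute constant $C_1$. Comparison with \eqref{eq:upper} shows that
\[ d^6 \geq \frac{n}{10\,C_1(\log n)^4}, \]
which proves Theorem~\ref{thm:degree}.

\section{The proofs of Theorems~\ref{thm:coprime} and \ref{thm:largeprime}}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:coprime}}

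We may assume that $m > n$. Suppose that $\alpha$ is a common root of $F \in \PP_n$ and $G \in \PP_m$. Since $F(\alpha) = 0$, the degree of $\alpha$ is at most $n$. Applying Theorem~\ref{thm:degree} to $G$, we obtain that
\[ n \geq c\,m^{1/6}(\log m)^{-2/3}. \]
Once $m$ exceeds an effectively computable bound, this inequality implies that $n \geq 30$ and $m \leq n^7 \leq e^{n/6}$. That contradicts Theorem~\ref{thm:explicit}.

\subsection{Proof of Theorem~\ref{thm:largeprime}}

The $q$-expansion of $J_m(j)$ has integer coefficients, so
\[ J_m(j(\tau))^p \equiv q^{-mp} + O(q) \pmod p. \]
A non-zero polynomial in $j$ over $\mathbb{F}_p$ cannot have $q$-expansion $O(q)$. Hence,
\begin{equation}\label{eq:frob}
J_{mp} \equiv J_m^{\,p} \pmod{p\Z[X]}.
\end{equation}

Let $\alpha_1, \ldots, \alpha_d$ be the roots of an irreducible factor of $J_{mp}$, and put
\[ T = J_m(\alpha_1)^2 + \cdots + J_m(\alpha_d)^2 \in \Z. \]
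Fix a prime above $p$ in the ring of all algebraic integers. By \eqref{eq:frob}, each $J_m(\alpha_i)$ lies in this prime. Thus $p$ divides $T$.

Since $mp \geq N \geq 30$, Lemma~\ref{lem:conjugate} shows that every $\alpha_i$ lies in $(0,1728)$. So the numbers $J_m(\alpha_i)$ are real, and by Theorem~\ref{thm:coprime} they are non-zero. Hence $T > 0$. Using \eqref{eq:sup}, we conclude that
\[ p \leq T \leq d\,e^{16m}. \]
This is the required bound on $d$. The bound on the number of irreducible factors follows, because $J_{mp}$ has degree $mp$.

\end{document}
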